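# Spectrum-Independent Bounds on the Top–Higgs Form Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the momentum dependence that partial compositeness induces in the top–Higgs coupling, without choosing a spectrum for the strong sector. We obtain the gauge invariant form factor for any number of resonances or a gapped continuum, to all orders in $v/f$ and in the mixings. We then prove that the momentum dependence due to the heavy states is bounded in terms of the on-shell top Yukawa coupling, $v/f$ and the threshold $\Lambda$. The bound applies to every one-loop QCD amplitude with a single Higgs, and its constants are optimal in the class of models where it holds. Below threshold, the effect is at most of order $q^2/\Lambda^2$ multiplied by the on-shell deviation or by $m_t^2/\Lambda^2$. A weaker bound extends to other cosets and fermion representations.

## 1 Introduction

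The Higgs couplings measured at the LHC agree with the standard model (SM), and searches for partners of the top quark have pushed their masses above a TeV. With the collision energy essentially fixed, the next information on such states may come from the tails of Higgs distributions. It is therefore important to know how much momentum dependence they can produce.

Higgs form factors were discussed in general terms in Refs. [1–3]. Bittar and Burdman [4] computed them in specific models. Their leading example is the top Yukawa coupling of the minimal composite Higgs model, MCHM$_5$ [5], with one fourplet and one singlet resonance. They found effects of order $q^2/\Lambda^2$, including an enhancement of $t\bar th$ production. The same vertex had been computed in a holographic model in Ref. [6]. More recently, non-local Yukawa couplings have been made gauge invariant with Wilson lines, for a monopole in Ref. [7] and for a flexible basis of analytic functions in Ref. [8]. In all these calculations a spectrum or a parametrization is chosen first.

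Results valid for every spectrum are known at zero momentum. There, a low energy theorem fixes the Higgs coupling to gluons [9–11], and its relation to the top Yukawa coupling is understood [12]. The momentum dependent corrections have been estimated or computed for particular sets of partners [13–16]. To our knowledge, they have not been bounded for a general spectrum. The low energy theorem does not provide a bound, because it fixes only a sum of terms of both signs.

In this paper we derive such a bound. Let $m_n$ be the quark masses in the top sector and $\kappa_nm_n/v$ their diagonal Higgs couplings. For the MCHM$_5$ with any spectrum above $\Lambda$, we show that

$$
\sum_{n\ne t}|\kappa_n|\frac{\Lambda}{m_n}\le\Delta\,\epsilon,\qquad
\Big|\sum_{n\ne t}\kappa_n\frac{\Lambda^2}{m_n^2}\Big|\le\Delta\,\epsilon^2, \tag{1.1}
$$

where $\xi=v^2/f^2$ and

$$
\Delta=\frac1{\sqrt{1-\xi}},\qquad
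\epsilon=\sqrt{1-\frac{\kappa_t^2}{\Delta^2}}+\frac{m_t}{\Lambda-m_t}. \tag{1.2}
$$

Neither the number of resonances nor the size of the mixings appears. The second inequality is a special case of a bound on the full momentum dependence. We treat only the top sector, and do not revisit the gauge and scalar form factors of Ref. [4].

Section 2 identifies the form factor that enters physical amplitudes. Section 3 computes it in the MCHM$_5$ and proves the bound. Section 4 shows that the constants are optimal and treats other representations and continuum spectra. We discuss the consequences for the LHC in Section 5 and conclude in Section 6.

## 2 Top–Higgs Form Factors

We consider elementary fields $t_{L,R}$ mixing linearly with a set of Dirac color triplets $\Psi$,

$$
\mathcal L=\bar t\,i\gamma^\mu D_\mu t+\bar\Psi(i\gamma^\mu D_\mu-m)\Psi-\left[\bar t_L\,y_L^T(h)\Psi_R+\bar\Psi_L\,y_R(h)\,t_R+{\rm h.c.}\right]. \tag{2.1}
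$$

Here $h$ is the full Higgs field, and the mixings $y_{L,R}$ are real vectors with dimensions of mass. The matrix $m$ is diagonal with entries no smaller than $\Lambda$. It does not depend on $h$, as required when the Higgs is a pseudo-Nambu–Goldstone boson. Gluons enter only through $D_\mu$, so there are no dipole couplings or color octet resonances. This is the setting of Ref. [4] with an arbitrary number of resonances, which we keep finite until Section 4.3.

Integrating out $\Psi$ gives

$$
\mathcal L_{\rm eff}=\bar t\,i\gamma^\mu D_\mu t-\bar\eta\,(i\gamma^\mu D_\mu-m)^{-1}\eta,\qquad \eta=y_L(h)t_L+y_R(h)t_R . \tag{2.2}
$$

This non-local action fixes all the gluon vertices. For constant $h$ and $z=p^2$, the coefficients of the kinetic and mass terms are

$$
Z_{L,R}(z)=1+y_{L,R}^T\frac1{m^2-z}y_{L,R},\qquad M(z)=y_L^T\frac m{m^2-z}y_R . \tag{2.3}
$$

To see what is observable, we diagonalize the mass matrix,

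$$
\mathcal M=\begin{pmatrix}0&y_L^T\\ y_R&m\end{pmatrix}=\sum_n m_nL_nR_n^T,\qquad
\kappa_n=\frac v{m_n}L_n^T(\partial_h\mathcal M)R_n , \tag{2.4}
$$

where $\{L_n\}$ and $\{R_n\}$ are orthonormal bases. The top is the lightest state, and we assume $0<m_t<\Lambda$.

Gluon vertices are diagonal in this basis. Thus, a quark line with a single Higgs vertex keeps its mass eigenstate if it is closed or if it ends on two tops. At tree level in QCD, this gives

$$
\mathcal A_{t\bar th}=\kappa_t\,\mathcal A^{\rm SM}_{t\bar th}. \tag{2.5}
$$

For a one-loop amplitude with one Higgs, on or off shell, and any number of massless partons, it gives

$$
\mathcal A=\sum_n\kappa_nA(m_n), \tag{2.6}
$$

where $A(m)$ is the SM amplitude for a quark of mass $m$. These are standard properties of vector-like quarks; see, e.g., Refs. [15–17]. They survive the addition of CP conserving couplings of $\partial_\mu h$ to the resonances, which are antisymmetric and have no diagonal elements.

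The information in (2.6) is contained in one form factor,

$$
\Phi(z)\equiv\sum_n\frac{\kappa_nm_n^2}{m_n^2-z}=\frac v2\,\partial_h\ln\left[M^2(z)-zZ_L(z)Z_R(z)\right]. \tag{2.7}
$$

The second form follows by differentiating the Schur complement identity $\det(\mathcal M^T\mathcal M-z)=\det(m^2-z)\,[M^2-zZ_LZ_R]$. At $z=0$ it is the low energy theorem for the gluon coupling $\kappa_g\equiv\Phi(0)$.

Separating the top and the constant term, we have

$$
\Phi(z)=\kappa_g+\frac{\kappa_tz}{m_t^2-z}+\delta\Phi(z),\qquad
\mathcal A=\kappa_tA(m_t)+(\kappa_g-\kappa_t)A(\infty)+\delta\mathcal A . \tag{2.8}
$$

All effects that the constants $\kappa_t$ and $\kappa_g$ miss are in $\delta\Phi$ and $\delta\mathcal A$. Both are of the form

$$
S[g]=\sum_{n\ne t}\kappa_n\,g(m_n), \tag{2.9}
$$

with $g=z/(m^2-z)$ and $g=A(m)-A(\infty)$, respectively. Our task is to bound $S[g]$.

## 3 Composite Higgs Models with an Arbitrary Spectrum

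### 3.1 The Form Factor

In the MCHM$_5$ the resonances are fourplets and singlets of $SO(4)$, with mass matrices $m_4$ and $m_1$. Each fourplet has two components of charge $2/3$, $\chi$ and $\chi'$, and we denote the singlets by $\psi$. With $\theta=h/f$, $s=\sin\theta$ and $c=\cos\theta$, the mixings in the basis $(\chi,\chi',\psi)$ are

$$
y_L=\tfrac1{\sqrt2}\,(c\,y_{L4},\;y_{L4},\;-s\,y_{L1}),\qquad y_R=(s\,y_{R4},\;0,\;c\,y_{R1}). \tag{3.1}
$$

The vectors $y_{Lr}$ and $y_{Rr}$, $r=4,1$, are arbitrary constants, and no Weinberg sum rule is imposed. In the vacuum, $s^2=\xi$ and $v\partial_h=s\,\partial_\theta$.

We define $Z_{Lr}$, $Z_{Rr}$ and $M_r$ by using $y_{Lr}$, $y_{Rr}$ and $m_r$ in (2.3). Then

$$
Z_L=\frac{(1+c^2)Z_{L4}+s^2Z_{L1}}2,\qquad Z_R=s^2Z_{R4}+c^2Z_{R1},\qquad M=\frac{sc}{\sqrt2}(M_4-M_1). \tag{3.2}
$$

The Higgs can attach to either end of the resonance propagator in (2.2), so the chirality flipping vertex is

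$$
\Gamma(p_L^2,p_R^2)=\frac{c^2\left[M_4(p_L^2)-M_1(p_R^2)\right]-s^2\left[M_4(p_R^2)-M_1(p_L^2)\right]}{\sqrt2\,f}. \tag{3.3}
$$

For one pole in each channel, the first bracket is the function $M(p_1,p_2)$ of Ref. [4], up to normalization. The physical form factor (2.7) is

$$
\Phi=\frac{\kappa_gM^2-z\,s^2c\left[\frac12(Z_{L1}-Z_{L4})Z_R+(Z_{R4}-Z_{R1})Z_L\right]}{M^2-zZ_LZ_R},\qquad \kappa_g=\frac{1-2\xi}{\sqrt{1-\xi}}. \tag{3.4}
$$

### 3.2 Bounds on the Momentum Dependence

Although (3.4) involves six functions, the inverse mass matrix has a simple structure. Block inversion gives

$$
W\equiv\mathcal M^{-1}=N+T,\qquad N=0\oplus m^{-1},\qquad T=\frac{uw^T}\mu, \tag{3.5}
$$

with $u=(1,-m^{-1}y_R)$, $w=(1,-m^{-1}y_L)$ and $\mu=-M(0)$. The operator norm of $N$ is at most $1/\Lambda$, and $T$ has rank one. Since $W=N$ on the hyperplane orthogonal to $w$, at most one of the singular values $b_n=1/m_n$ exceeds $1/\Lambda$. Every state other than the top therefore has $m_n\ge\Lambda$.

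The Higgs dependence is also simple. In Appendix A we add decoupled states, which leave the $\kappa_n$ unchanged, and split the space into two channels. If $J=+1$ on one channel and $J=-1$ on the other, then

$$
[J,N]=0,\qquad v\,\partial_hW=\frac\Delta2\,[J,W],\qquad \Delta=v\,\partial_h\ln\tan\theta=\frac1c . \tag{3.6}
$$

Using $\partial_hW=-W(\partial_h\mathcal M)W$, we obtain

$$
\kappa_nb_n=-\frac\Delta2R_n^T[J,W]L_n,\qquad \kappa_n=\frac\Delta2\left(L_n^TJL_n-R_n^TJR_n\right). \tag{3.7}
$$

In particular, $|\kappa_n|\le\Delta$ for every state.

We now remove the top. We write $R=R_t$, $L=L_t$, and define

$$
P=1-RR^T,\qquad Q=1-LL^T,\qquad B=PWQ=\sum_{n\ne t}b_nR_nL_n^T .
$$

The vectors $r=PJR$ and $l=QJL$ measure how far each chirality of the top is from lying in a single channel. With $j_R=R^TJR$ and $j_L=L^TJL$, we have $|r|^2=1-j_R^2$ and $|l|^2=1-j_L^2$. Since $j_L-j_R=2\kappa_t/\Delta$ and $j_L^2+j_R^2\ge(j_L-j_R)^2/2$,

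$$
|r|^2+|l|^2\le2\sigma^2,\qquad |r|+|l|\le2\sigma,\qquad \sigma\equiv\sqrt{1-\kappa_t^2/\Delta^2}. \tag{3.8}
$$

This is where the on-shell coupling enters.

Next we eliminate $T$, which contains all the mixings. From $PWL=0$ and $R^TWQ=0$ we get

$$
PTL=-PNL,\qquad R^TTQ=-R^TNQ,\qquad R^TTL=b_t-R^TNL>0 . \tag{3.9}
$$

A rank one matrix obeys $(R^TTL)\,PTQ=(PTL)(R^TTQ)$. Therefore $B=PNQ+C$, where

$$
C=PTQ=\frac{(PNL)(R^TNQ)}{b_t-R^TNL},\qquad \|C\|\le\frac x\Lambda,\qquad x\equiv\frac{m_t}{\Lambda-m_t}. \tag{3.10}
$$

For $n\neq t$, Eq. (3.7) reads $\kappa_nb_n=-\Delta\,R_n^TXL_n$, with $X=\frac12[J,B]$. Using $[J,N]=0$, $[J,P]=Rr^T-rR^T$ and $[J,Q]=Ll^T-lL^T$, we find

$$
2X=\left[(PNL)\,l^T-r\,(R^TNQ)\right]+R\,(r^TNQ)-(PNl)\,L^T+[J,C]. \tag{3.11}
$$

However many resonances there are, this is a sum of only six rank one matrices.

For any vectors $a$ and $a'$, the Cauchy–Schwarz inequality gives $\sum_n|R_n^Ta|\,|a'^TL_n|\le|a||a'|$. We apply this to each term in $\sum_{n\ne t}|R_n^T\,2X\,L_n|$. The bracket in (3.11) contributes at most $(|r|+|l|)/\Lambda$. The next two terms vanish between heavy states, and $[J,C]$ contributes at most $2\|C\|$. With $\epsilon=\sigma+x$, we arrive at the first bound,

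$$
\boxed{\;\sum_{n\ne t}\frac{|\kappa_n|}{m_n}\le\frac{\Delta\,\epsilon}\Lambda\;} \tag{3.12}
$$

For smooth $g$, the terms of $S[g]$ partly cancel and we gain another power of $\epsilon$. Define $\varphi(b)=g(1/b)/b$ for $0<b\le1/\Lambda$, with $\varphi(0)=0$. Let ${\rm Lip}\,\varphi$ be its Lipschitz constant on $[0,1/\Lambda]$, and let $\varphi(B)=\sum_{n\ne t}\varphi(b_n)R_nL_n^T$. Because $JXJ=-X$ and $J\varphi(B)J=\varphi(JBJ)$,

$$
S[g]=-\Delta\,{\rm Tr}\left[X^T\varphi(B)\right]=-\frac\Delta2\,{\rm Tr}\left[X^T\big(\varphi(B)-\varphi(JBJ)\big)\right]. \tag{3.13}
$$

In Appendix B we show that the Frobenius norms satisfy

$$
\|X\|_F\le\frac\epsilon\Lambda,\qquad \|\varphi(B)-\varphi(JBJ)\|_F\le{\rm Lip}\,\varphi\;\|B-JBJ\|_F . \tag{3.14}
$$

Since $B-JBJ=2JX$, the Cauchy–Schwarz inequality applied to (3.13) gives the second bound,

$$
\boxed{\;|S[g]|\le\frac{\Delta\,\epsilon^2}{\Lambda^2}\,{\rm Lip}\,\varphi\;} \tag{3.15}
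$$

The choice $g=1/m^2$ has ${\rm Lip}\,\varphi=1$, which completes the proof of (1.1).

For the form factor itself, $\varphi=zb/(1-zb^2)$. Thus, for any complex $z$ with $\tau=|z|/\Lambda^2<1$,

$$
|\delta\Phi(z)|\le\Delta\,\frac\tau{1-\tau}\,\min\left\{\epsilon,\;\epsilon^2\,\frac{1+\tau}{1-\tau}\right\}. \tag{3.16}
$$

Here $\epsilon^2\le2(1-\kappa_t^2/\Delta^2)+2x^2$. The generic estimate $q^2/\Lambda^2$ of Ref. [4] is therefore always accompanied by a second small factor when $\xi$, $1-\kappa_t$ and $m_t/\Lambda$ are small.

The scale $\Lambda$ is the threshold of the strong sector before mixing, and for the singlets it can lie below the physical masses. One may prefer to assume only that every physical new quark is heavier than $m_*$. This includes the charge $5/3$ states, whose masses are $m_4$, so $\|B\|\le1/m_*$. Then $PXQ=\frac12P[J,T]Q$ has rank at most two and norm at most $1/m_*$, and we still obtain

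$$
\sum_{n\ne t}\frac{|\kappa_n|}{m_n}\le\frac{2\Delta}{m_*}. \tag{3.17}
$$

## 4 Other Examples

### 4.1 Two-Channel Models and Saturation of the Bounds

The derivation used only (3.5) and (3.6), and we call any model with this structure a two-channel model. Appendix A gives two more examples, both with $\Delta=1$. One is the top sector of the MCHM$_4$. The other is an elementary Higgs with any number of vector-like doublets and singlets that have Yukawa couplings to the top but not to each other.

To test the constants, we take the MCHM$_4$ with one resonance of mass $\Lambda$ in each channel. We send the mixings to infinity at fixed ratios, so that the elementary components of $u$ and $w$ become negligible. A third resonance of mass $\Lambda'\to\infty$ allows us to choose $\mu$ freely, through $y_L'y_R'/\Lambda'$, while $y'_{L,R}/\Lambda'\to0$. States that become infinitely heavy drop out of (1.1), because $|\kappa_n|\le\Delta$.

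In this limit, and up to an irrelevant overall sign, $W$ can be any $2\times2$ matrix such that $W+1/\Lambda$ has rank one. We choose

$$
W=b_t\begin{pmatrix}\sin\alpha\\ \cos\alpha\end{pmatrix}(\cos\alpha,\ \sin\alpha)+b\begin{pmatrix}\cos\alpha\\ -\sin\alpha\end{pmatrix}(-\sin\alpha,\ \cos\alpha), \tag{4.1}
$$

with $0<\alpha<\pi/4$. From (3.7), $\kappa_t=\Delta\cos2\alpha$, so that $\sigma=\sin2\alpha$, and the heavy state has coupling $-\kappa_t$. The condition $\det(W+1/\Lambda)=0$ reads $-b_tb+(b_t-b)\sigma/\Lambda+1/\Lambda^2=0$, or

$$
\Lambda b=\frac{\sigma+m_t/\Lambda}{1+\sigma\,m_t/\Lambda}. \tag{4.2}
$$

The left-hand sides of (1.1) are then $\kappa_t\Lambda b$ and $\kappa_t(\Lambda b)^2$. Their ratios to the bounds tend to one as $\sigma$ and $m_t/\Lambda$ tend to zero, in any proportion. Hence neither bound can be multiplied by a constant smaller than one in this class. For $\kappa_t=0.9$, $m_t=173$ GeV and $\Lambda=1.3$ TeV, the ratios are already $0.82$ and $0.75$.

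In the MCHM$_5$ the same construction works for $\xi\to0$ if $t_R$ does not mix with the fourplet at $\Lambda$. Taking also $m_t/\Lambda\to0$, we have $R=(0,1)$, $L=(\cos\alpha,\sin\alpha)$ and $B=PNQ$. This gives $\kappa_t=\cos^2\alpha$ and a heavy state with $\Lambda b=\sin\alpha$ and coupling $-\kappa_t$. The two ratios now tend to $1/\sqrt2$ and $1/2$. For the MCHM$_5$ alone, the constants in (1.1) could therefore be improved by at most factors of $\sqrt2$ and $2$. We have not determined their best values.

### 4.2 Other Cosets and Representations

In models with several Yukawa invariants, such as those with fermions in the $\mathbf{14}$, Eq. (3.6) need not hold and $\kappa_g$ depends on the spectrum [10–12]. The rank one structure still gives a bound.

We assume that each nonzero entry of $y_{L,R}(h)$ is a constant times a function of $h$ that is fixed by group theory and does not vanish in the vacuum. This factorization holds for any coset, provided each chirality couples to one operator in which no representation of the unbroken group is repeated. In the original basis of (3.5),

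$$
v\partial_hu=Uu,\qquad v\partial_hw=Vw,\qquad v\partial_hW=UT+TV-\kappa_gT, \tag{4.3}
$$

where $U$ and $V$ are diagonal matrices whose entries do not depend on masses or mixings. Let their entries span the intervals $[U_-,U_+]$ and $[V_-,V_+]$, and define

$$
D=(U_+-U_-)+(V_+-V_-),\qquad K=\|U\|+\|V\|+|\kappa_g| .
$$

We now set $r=PUR$ and $l=QVL$. Equations (3.9) and (3.10) are unchanged, and give

$$
P(v\partial_hW)Q=-r\,(R^TNQ)-(PNL)\,l^T+PUC+CVQ-\kappa_gC . \tag{4.4}
$$

As before, this implies $\Lambda\sum_{n\ne t}|\kappa_n|b_n\le Y+Kx$, where $Y=|r|+|l|$.

To bound $Y$, let $\bar U=R^TUR$ and $\bar V=L^TVL$. The quantity $|r|^2$ is the variance of $U$ in the state $R$, so $|r|^2\le(U_+-U_-)(\bar U-U_-)$, and likewise for $l$. By Cauchy–Schwarz,

$$
Y^2\le D\,(\bar U+\bar V-U_--V_-). \tag{4.5}
$$

The top matrix element of (4.3) equals $-\kappa_tb_t$. Together with (3.9), this gives

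$$
\bar U+\bar V=\kappa_g-\kappa_t+\frac{r^TNL+R^TNl-\kappa_tR^TNL}{b_t-R^TNL}\le\kappa_g-\kappa_t+x\,(Y+|\kappa_t|). \tag{4.6}
$$

Defining $\delta=\max\{0,\;\kappa_g-\kappa_t-U_--V_-+x|\kappa_t|\}$, we have $Y^2\le D\delta+DxY$. Hence $Y\le\sqrt{D\delta}+Dx$, and

$$
\sum_{n\ne t}|\kappa_n|\frac\Lambda{m_n}\le\sqrt{D\,\delta}+(D+K)\,x . \tag{4.7}
$$

At small $\xi$ the mixings behave as non-negative powers of $h$, so $U_-$ and $V_-$ tend to zero. The momentum dependence is then controlled by $\kappa_g-\kappa_t$ and $m_t/\Lambda$. We do not claim that the constants in (4.7) are optimal.

### 4.3 Continuum Spectra

A gapped continuum of top partners, as in Ref. [18], is described in the MCHM$_5$ by two real, positive semidefinite $2\times2$ matrices of spectral measures, $d\rho_r(m)$, supported on $m\ge\Lambda$. We have

$$
Z_{Lr}=1+\int\frac{d\rho_r^{LL}}{m^2-z},\qquad M_r=M_r(0)+z\int\frac{d\rho_r^{LR}}{m\,(m^2-z)}, \tag{4.8}
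$$

and similarly for $Z_{Rr}$. We require only that $\int{\rm Tr}\,d\rho_r/m^2$ be finite, and that there be a top pole with $0<m_t<\Lambda$. The total squared mixing $\int{\rm Tr}\,d\rho_r$ may diverge.

The finite measures $d\rho_r/m^2$ are weak limits of positive measures with finitely many atoms. Each atom is a sum of two rank one matrices, and so corresponds to two resonances. The constants $M_r(0)$ can be reproduced by very heavy resonances, as in Section 4.1. The functions (3.2) of these finite models converge locally uniformly away from the cut $z\ge\Lambda^2$. Each finite model has at most one pole below the cut, so $m_t$ and $\kappa_t$ converge as well.

By (3.12), the signed measures $\sum_{n\ne t}\kappa_nb_n\,\delta(b-b_n)$ on $[0,1/\Lambda]$ have uniformly bounded total variation. A subsequence therefore converges weakly to a measure $\nu$, and we obtain the spectral representation

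$$
\Phi(z)=\kappa_g+\frac{\kappa_tz}{m_t^2-z}+z\int_0^{1/\Lambda}\frac{b\,d\nu(b)}{1-zb^2},\qquad \int|d\nu|\le\frac{\Delta\,\epsilon}\Lambda . \tag{4.9}
$$

For continuous $\varphi$, $S[g]$ tends to $\int\varphi\,d\nu$. Thus (3.15) and (3.16) hold for the continuum with the same constants.

## 5 Phenomenology at the LHC

For illustration we take the MCHM$_5$ with $\xi=0.05$, $\Lambda=1.3$ TeV, $m_t=173$ GeV and $\kappa_t\ge0.9$. Then $\Delta\epsilon<0.66$ and $\Delta\epsilon^2<0.42$. The numbers below are evaluations of our formulas at leading order in QCD, with no event simulation. As in Ref. [4], the bottom sector is left out.

### Associated Production

Equation (2.5) implies that the QCD cross section for $t\bar th$ is $\kappa_t^2$ times the SM one in every bin, with $\kappa_t^2\le1/(1-\xi)$ by (3.7). This differs from the enhanced tails found in Ref. [4], where the form factor was inserted in the SM diagrams. The action (2.2) also contains vertices in which gluons are emitted from the resonance propagator. Since (2.2) is equivalent to (2.1), including them removes the change of shape exactly.

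### Gluon Fusion

For $gg\to h^*$, the SM loop normalized to $A(\infty)=1$ is $A(m)=F(q^2/m^2)$, with

$$
F(\tau)=3\int_0^1\!dx_1\!\int_0^{1-x_1}\!\!dx_2\,\frac{1-4x_1x_2}{1-x_1x_2\tau}=1+\frac{7\tau}{120}+\frac{\tau^2}{168}+\frac{13\tau^3}{16800}+\dots \tag{5.1}
$$

The exact amplitude is therefore

$$
\mathcal A(q^2)=3\int_0^1\!dx_1\!\int_0^{1-x_1}\!\!dx_2\,(1-4x_1x_2)\,\Phi(x_1x_2q^2+i0). \tag{5.2}
$$

A representation of this type was obtained for warped models in Ref. [19]. All coefficients in (5.1) are positive, so $|\varphi'|$ is largest at $b=1/\Lambda$. For $0<\tau=q^2/\Lambda^2<4$, Eq. (3.15) becomes

$$
|\delta\mathcal A|\le\Delta\epsilon^2\left[2\tau F'(\tau)-F(\tau)+1\right]=\Delta\epsilon^2\left[\frac{7\tau}{120}+\frac{\tau^2}{56}+\dots\right]. \tag{5.3}
$$

At our benchmark this gives, for every spectrum:

| $\sqrt{q^2}$ | 125 GeV | 500 GeV | 1 TeV |
|---|---|---|---|
| Upper bound on $\lvert\delta\mathcal A\rvert$ | $0.0003$ | $0.004$ | $0.018$ |

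On shell, $F(m_h^2/m_t^2)\simeq1.032$. The amplitude relative to the SM top loop is then $\kappa_g+0.031(\kappa_t-\kappa_g)$, up to the first entry of the table. The relative rate is within 1% of $\kappa_g^2$, so an effect of the 10% size estimated in Ref. [4] cannot come from momentum dependence at this benchmark. Off shell, (5.3) bounds the Higgs mediated part of $gg\to ZZ$. It does not cover the box diagrams, where the partners also appear.

For Higgs production with any number of jets, (3.12) gives

$$
|\delta\mathcal A|\le\Delta\,\epsilon\;\sup_{m\ge\Lambda}\frac m\Lambda\,|A(m)-A(\infty)| . \tag{5.4}
$$

This holds for each helicity amplitude and phase space point, including those above the partner threshold. The right-hand side requires only SM amplitudes. It provides an error bound for the two-parameter analyses in terms of $\kappa_t$ and $\kappa_g$ [13,14]. In the effective theory, the $j$-th term of the heavy mass expansion is multiplied by $c_j=\sum_{n\ne t}\kappa_n/m_n^{2j}$. For all $j\ge1$, our two bounds give

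$$
\Lambda^{2j}|c_j|\le\Delta\min\{\epsilon,\,(2j-1)\epsilon^2\}. \tag{5.5}
$$

### Form Factors from Wilson Lines

Reference [7] finds a logarithmically enhanced correction to gluon fusion, and Ref. [8] finds distortions of the $t\bar th$ spectrum. These do not contradict our results, because those actions are not of the form (2.2). The logarithm is traced in Ref. [7] to a chromomagnetic operator, which (2.1) does not generate at tree level. Reference [8] uses a running mass with $Z_L=Z_R=1$, whereas in (4.8) positivity would then force $\rho^{LR}=0$ and a constant mass. An observed violation of (2.5) or (5.3), beyond higher order corrections, would require ingredients outside our assumptions. Examples are dipole couplings, colored bosons or structure in the Higgs line.

## 6 Conclusions

We have obtained the top–Higgs form factor of partial compositeness for an arbitrary gapped spectrum, and shown that its size is controlled by on-shell data. The reason is that the mixings change the inverse mass matrix by a term of rank one, which is fixed by the mass and wave functions of the top itself.

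In two-channel models, which include the MCHM$_5$ and the MCHM$_4$, this leads to the bounds (3.12) and (3.15), whose constants are optimal in that class. For other representations it leads to (4.7). No tower of resonances or continuum can evade them. As the measurement of the top Yukawa coupling improves, it therefore also limits the momentum dependence that such a top sector can produce in off-shell and boosted Higgs production.

Amplitudes with two Higgs bosons or with electroweak gauge bosons involve off-diagonal couplings of the partners, and require a separate analysis.

## A Two-Channel Form of the Mass Matrix

In the MCHM$_5$, the components of $u$ and $w$ along $t$ and $\chi'$ do not depend on $\theta$. We double these directions and define the channels $\mathsf A=(t_{\mathsf A},\chi,\chi'_{\mathsf A})$ and $\mathsf B=(t_{\mathsf B},\psi,\chi'_{\mathsf B})$. On $\mathsf A\oplus\mathsf B$ we set

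$$
N={\rm diag}(0,m_4^{-1},m_4^{-1})\oplus{\rm diag}(0,m_1^{-1},m_4^{-1}),\qquad u=s\,u_{\mathsf A}\oplus c\,u_{\mathsf B},\qquad w=c\,w_{\mathsf A}\oplus s\,w_{\mathsf B}, \tag{A.1}
$$

with the constant vectors

$$
\begin{aligned}
u_{\mathsf A}&=(1,\,-m_4^{-1}y_{R4},\,0), & w_{\mathsf A}&=\big(1,\,-\tfrac1{\sqrt2}m_4^{-1}y_{L4},\,-\tfrac1{\sqrt2}m_4^{-1}y_{L4}\big),\\
u_{\mathsf B}&=(1,\,-m_1^{-1}y_{R1},\,0), & w_{\mathsf B}&=\big(1,\,\tfrac1{\sqrt2}m_1^{-1}y_{L1},\,-\tfrac1{\sqrt2}m_4^{-1}y_{L4}\big).
\end{aligned} \tag{A.2}
$$

In the plane $(t_{\mathsf A},t_{\mathsf B})$, where $N=0$, we can rotate rows and columns separately to bring $(s,c)$ and $(c,s)$ to $(1,0)$. In the planes $(\chi'_{\mathsf A},\chi'_{\mathsf B})$, where $u=0$, a common rotation brings $(c,s)$ to $(1,0)$ and leaves $N$ invariant.

Thus $N+uw^T/\mu$ is orthogonally equivalent to $\mathcal M^{-1}\oplus m_4^{-1}\oplus0$. The added singular values are constant and do not contribute to $S[g]$. The rotations depend on $\theta$, but their generators are antisymmetric, so they do not change $R_n^T(\partial_hW)L_n$.

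Since $\mu\propto sc$, the diagonal blocks of $T$ are constant, while $T_{\mathsf{AB}}\propto\tan\theta$ and $T_{\mathsf{BA}}\propto\cot\theta$. With $J=+1$ on $\mathsf A$ and $J=-1$ on $\mathsf B$, this is (3.6).

In the MCHM$_4$ the channels contain the $(\mathbf2,\mathbf1)$ and $(\mathbf1,\mathbf2)$ resonances, and there is no $\chi'$. The same construction applies with $\theta\to\theta/2$, so $\Delta=\sin\theta\,\partial_\theta\ln\tan(\theta/2)=1$.

For an elementary Higgs, we place $t_L$ and the doublets in $\mathsf A$, and $t_R$ and the singlets in $\mathsf B$, padding with a zero row and column. Then $u=h\,u_{\mathsf A}\oplus u_{\mathsf B}$, $w=w_{\mathsf A}\oplus h\,w_{\mathsf B}$ and $\mu\propto h$, so again $\Delta=1$.

## B Matrix Inequalities

We first bound $\|X\|_F$. Apart from $[J,C]$, the three terms of (3.11) lie in different blocks with respect to $P$ and $Q$, and so are orthogonal. With $\beta=r^TNL$ and $\gamma=R^TNl$, their squared norms are

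$$
|l|^2|PNL|^2+|r|^2|QN^TR|^2-2\beta\gamma,\qquad |N^Tr|^2-\beta^2,\qquad |Nl|^2-\gamma^2 . \tag{B.1}
$$

By (3.8), the sum is at most

$$
\frac{2(|r|^2+|l|^2)}{\Lambda^2}-(\beta+\gamma)^2\le\frac{4\sigma^2}{\Lambda^2}. \tag{B.2}
$$

Since $C$ has rank at most one, $\|[J,C]\|_F\le2\|C\|\le2x/\Lambda$. The triangle inequality gives $\|X\|_F\le(\sigma+x)/\Lambda$.

The second inequality in (3.14) is a known property of Lipschitz functions [20], whose short proof we recall. We extend $\varphi$ to an odd function, which has the same Lipschitz constant because $\varphi(0)=0$. Then

$$
H=\begin{pmatrix}0&B\\ B^T&0\end{pmatrix}\quad\text{satisfies}\quad\varphi(H)=\begin{pmatrix}0&\varphi(B)\\ \varphi(B)^T&0\end{pmatrix}. \tag{B.3}
$$

We define $H'$ in the same way from $JBJ$. Let $(h_i,e_i)$ and $(h_j',e_j')$ be the eigenvalues and orthonormal eigenvectors of $H$ and $H'$. For real or complex $\varphi$,

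$$
\|\varphi(H)-\varphi(H')\|_F^2=\sum_{i,j}|\varphi(h_i)-\varphi(h_j')|^2(e_i^Te_j')^2\le({\rm Lip}\,\varphi)^2\,\|H-H'\|_F^2 . \tag{B.4}
$$

Dividing both sides by two and taking the square root gives the inequality in (3.14).

## References

[1] G. Isidori and M. Trott, arXiv:1307.4051.

[2] B. Bellazzini, C. Csáki, J. Hubisz, S. J. Lee, J. Serra and J. Terning, arXiv:1511.08218.

[3] A. Banerjee, S. Dasgupta and T. S. Ray, arXiv:2105.01093.

[4] P. Bittar and G. Burdman, JHEP 10 (2022) 004, arXiv:2204.07094.

[5] K. Agashe, R. Contino and A. Pomarol, hep-ph/0412089; R. Contino, L. Da Rold and A. Pomarol, hep-ph/0612048.

[6] D. Croon, B. M. Dillon, S. J. Huber and V. Sanz, arXiv:1510.08482.

[7] A. Banerjee, R. Pramanick and T. S. Ray, arXiv:2611.23028.

[8] P. Bittar, G. Burdman and L.-T. Wang, arXiv:2612.17530.

[9] A. Falkowski, arXiv:0711.0828.

[10] A. Azatov and J. Galloway, arXiv:1110.5646.

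[11] M. Montull, F. Riva, E. Salvioni and R. Torre, arXiv:1308.0559.

[12] D. Liu, I. Low and C. E. M. Wagner, arXiv:1703.07791.

[13] C. Grojean, E. Salvioni, M. Schlaffer and A. Weiler, arXiv:1312.3317.

[14] A. Azatov, C. Grojean, A. Paul and E. Salvioni, arXiv:1406.6338.

[15] S. Dawson, I. M. Lewis and M. Zeng, arXiv:1501.04103.

[16] A. Banfi, B. M. Dillon, W. Ketaiam and S. Kvedaraitė, arXiv:1905.12747.

[17] S. Dawson, S. Homiller and M. Sullivan, arXiv:2110.06929.

[18] C. Csáki, G. Lee, S. J. Lee, S. Lombardo and O. Telem, arXiv:1811.06019.

[19] R. Malm, M. Neubert, K. Novotny and C. Schmell, arXiv:1303.5702.

[20] F. Kittaneh, Proc. Amer. Math. Soc. 94 (1985) 416.
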